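\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{BEM}[THM]{Remark}
\numberwithin{equation}{section}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\vfi}{\varphi}
\newcommand{\tfi}{\widetilde\varphi}
\newcommand{\Va}{\mathbf{a}}
\newcommand{\Vn}{\mathbf{n}}
\newcommand{\Ve}{\mathbf{e}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\cd}{\Va\cdot\nabla}
\newcommand{\dx}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nE}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\etr}{\eta_{\rm tr}}
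\newcommand{\eloc}{\eta_{\rm loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[Robust Estimates in the Energy Norm]{Robust A Posteriori Error Estimates in the Energy Norm for Convection-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{robust a posteriori error estimates, energy norm, stabilized finite element methods, convection-diffusion equations, multilevel decompositions}
\subjclass{65N30, 65N15, 35B25}

\begin{document}
\begin{abstract}
The known robust a posteriori error estimates for convection-dominated problems either add a dual norm of the convective derivative to the energy norm or rest on hypotheses about the unknown solution. We construct an explicit residual estimator which is equivalent to the energy norm of the error alone, uniformly in the diffusion and the reaction, on arbitrary shape-regular meshes and in any dimension. It consists of a local indicator and of averages of the residual over stream tubes. For positive reaction the result covers, among other cases, every analytic convection field on every convex polyhedron. For flows that can be rectified, no reaction is needed. In the plane, for constant and for certain piecewise constant fields, the estimator can be evaluated in almost linear time. We also prove that no estimator built from local indicators is robust in the energy norm.
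\end{abstract}
\maketitle

\section{Introduction}\label{P:intro}
For convection-dominated diffusion, the classical upper and lower a posteriori bounds for the energy norm of the error differ by a factor which grows with the P\'eclet number \cite{Ver98}. The established remedy is to change the norm. One adds a dual or a fractional norm of the convective derivative (cf.\ e.g.\ \cite{San08,SZ09,Ver05,Ver13}), and Tobiska and Verf\"urth \cite{TV} proved that, with the dual norm, a single indicator is robust for all common stabilized methods. Whether the energy norm itself admits a robust estimator is recorded as an open question in \cite[\S 2.4]{Met14}, and the lack of robustness persists in recent work \cite[Remark 6]{AJ26}. In this article we answer the question for stationary problems with Dirichlet conditions, under the assumptions (S1)--(S5) below.

Our main result is Theorem \ref{T:main}. It bounds the energy norm of the error from above and from below by an explicit expression in the residual, with constants independent of the diffusion $\ep$, the reaction, and the mesh. There is no saturation assumption, no resolution condition, and no auxiliary boundary value problem. The idea is that a component of the residual with wavelength $\ell$ travels along the flow for a time $\ell^2/\ep$ before diffusion removes it. We therefore split the residual into dyadic wavelengths and integrate each part along the streamlines over its own lifetime. The main difficulty is the boundary, which may be of inflow, outflow, or characteristic type and may be touched by the flow to any finite order. It is treated in Lemmas \ref{L:cutoff} -- \ref{L:layer}. Theorem \ref{T:cost} and Corollary \ref{C:cost} show that, for constant and certain piecewise constant fields in the plane, the cost is linear in the number of elements up to logarithms. For other fields we do not analyze the cost. Finally, Theorem \ref{T:local} shows that every robust estimator must couple parts of the domain which are far apart.

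Robust bounds in mesh-dependent norms are proved in \cite{AAJ26,JN13} under hypotheses relating the error to interpolation errors. For pure transport, robust $L^2$-estimates are known in one dimension \cite{EVZ21}. Multilevel norms of the residual were used in \cite{BC04,CT01}, and the non-local part of the error is approximated with free-space Green's functions in \cite{IH16}. Several of our tools are borrowed. Lemma \ref{L:equiv} is a form of a variational principle known from homogenization and heat transport \cite{FP94,Tob21}. The reproducing formula \eqref{E:repro} is of Rychkov's type \cite{Ryc01}, and Lemma \ref{L:layer} is a positive commutator argument. A negative result analogous to Theorem \ref{T:local}, also based on locally indistinguishable problems, was obtained for interface problems in \cite{Li26}.

\section{Stationary Convection-Diffusion Equations}\label{P:stat}
\subsection{Variational Problem}
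Let $\Om\subset\rz^d$, $d\ge2$, be a bounded Lipschitz polyhedron with boundary $\Ga$. We study the problem
\begin{equation}\label{E:pde}
-\ep\Delta u+\cd u+bu=f\quad\text{in }\Om,\qquad u=0\quad\text{on }\Ga .
\end{equation}
For a $(d-1)$-dimensional face $F$ of $\Om$, let $H_F$ be the hyperplane containing $F$, let $\Vn_F$ be a unit normal, $\pi_F$ the orthogonal projection onto $H_F$, and $s_0$ the signed distance to $H_F$. The dependence of $s_0$ on $F$ is suppressed. Our assumptions are the following.
\begin{enumerate}
\renewcommand{\labelenumi}{(S\arabic{enumi})}
\item $0<\ep\le1$, $f\in L^2(\Om)$, $b\in L^\infty(\Om)$, and $\Va\in W^{1,\infty}(\rz^d)^d$.
\item $b-\frac12\Div\Va\ge\be$ and $|b|\le c_b\be$ in $\Om$, where $0\le\be\le\ep^{-1}$.
\item Either (a) $\be\ge\be_0$ with a fixed $\be_0>0$, in which case we set $\Psi={\rm id}$, or (b) there is a bi-Lipschitz map $\Psi$ of $\rz^d$ onto itself with Lipschitz derivative such that $D\Psi\,\Va=\Ve_1$.
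\item For every face $F$ there is a closed polyhedral set $G_F$ with $F\subset G_F\subset H_F\setminus\Om$ such that $\delta_F(x)=|s_0(x)|+\dist(\pi_Fx,G_F)$ satisfies
\[
|\cd\delta_F|\le c\,(|\Va\cdot\Vn_F|+\delta_F)\quad\text{a.e.\ in }\Om .
\]
\item For every face $F$ there are an integer $n\ge0$ and a bounded open neighborhood $O_F$ of $G_F\cap\Ga$ in which the recursion $s_{i+1}=\cd s_i$ yields Lipschitz functions $s_1,\dots,s_n$ and
\[
|s_{n+1}|\le c\,(|s_0|+\dots+|s_n|)\quad\text{a.e.\ in }O_F .
\]
\end{enumerate}

\begin{BEM}
Condition (S3b) holds if $\Va$ is constant and non-zero. It also holds if $\Va$ is smooth, has a positive first component, and equals $\Ve_1$ outside a bounded set. Condition (S3a) allows stagnation points and closed streamlines.

For convex $\Om$, condition (S4) holds with $G_F=H_F$. More generally, it holds if $\Va\cdot\Vn_F\ne0$ at all points of $\overline\Om$ on the relative boundary of $G_F$, because then $|\Va\cdot\Vn_F|+\delta_F$ is bounded away from zero where $\pi_Fx\notin G_F$. For a polygon it thus suffices that $\Va$ is transversal to both edges at each re-entrant corner. The flow over a backward-facing step is not covered.

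For Lipschitz fields, condition (S5) holds with $n=1$ if $\Va\cdot\Vn_F\neq0$ on $G_F\cap\Ga$, and with $n=0$ if $\Va\cdot\Vn_F$ vanishes on $H_F$ near this set. It holds for every field which is analytic near $\Ga$. Indeed, the ring of analytic germs is Noetherian, so near each point some $s_{n+1}$ lies in the ideal generated by $s_0,\dots,s_n$. Applying $\cd{}$ gives the same for all larger $n$, and compactness gives a common $n$.
\end{BEM}

We write $A\lesssim B$ if $A\le cB$ with a constant depending only on $\Om$, $\Va$, $c_b$, the objects in (S3)--(S5), and the fixed parameters of Subsection \ref{P:discr}. It never depends on $\ep$, $\be$, $f$, or the size of the elements. The notation $A\approx B$ means $A\lesssim B\lesssim A$.

The $L^2$-norm on $\om$ is $\norm\cdot_\om$. The index is dropped if $\om$ is $\Om$ or $\rz^d$, and $(\cdot,\cdot)$ is the scalar product. The weak solution $u\in H^1_0(\Om)$ of \eqref{E:pde} satisfies $B(u,v)=(f,v)$ for all $v\in H^1_0(\Om)$, where
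\[
B(u,v)=\ep(\nabla u,\nabla v)+(\cd u+bu,v).
\]
The energy norm is
\[
\nE v=\{\ep\norm{\nabla v}^2+\be\norm v^2\}^{1/2},
\]
and $\nE\cdot_\ast$ is its dual norm on $H^{-1}(\Om)$. By (S2) we have $B(v,v)\ge\nE v^2$. The restriction $\be\le\ep^{-1}$ is no loss: otherwise $\nE{\cd v}_\ast\lesssim\nE v$, and the estimates of \cite{TV} are already robust in the energy norm. With $\delta=\dist(\cdot,\Ga)$, Hardy's inequality for Lipschitz domains gives
\begin{equation}\label{E:hardy}
\int_\Om(\be+\ep+\ep\delta^{-2})\,v^2\lesssim\nE v^2\qquad\text{for all }v\in H^1_0(\Om).
\end{equation}

\subsection{Discretization}\label{P:discr}
Let $\CT$ be an admissible and shape-regular partition of $\Om$ into simplices or parallelepipeds $K$ of diameter $h_K$. Let $V(\CT)\subset H^1_0(\Om)$ be a space of piecewise polynomials of bounded degree which contains the lowest order conforming space. The discrete solution $u_\CT\in V(\CT)$ satisfies
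\begin{equation}\label{E:discr}
B(u_\CT,v_\CT)+S_\CT(u_\CT,v_\CT)=(f,v_\CT)\qquad\text{for all }v_\CT\in V(\CT).
\end{equation}
We admit $S_\CT=0$ and the streamline diffusion method
\[
S_\CT(u_\CT,v_\CT)=\sum_{K\in\CT}\vartheta_K\int_K(-\ep\Delta u_\CT+\cd u_\CT+bu_\CT-f)\,\cd v_\CT
\]
with $0\le\vartheta_K\norm\Va_{L^\infty(K)}\le c_Sh_K$. We also admit the local projection, subgrid scale, and continuous interior penalty methods under the hypotheses of \cite[Lemmas 2.4--2.6]{TV}. The shape parameter, the polynomial degrees, and the constants in these hypotheses are fixed. The particular method matters only in Lemma \ref{L:loc}.

\subsection{The Error Estimator}
The residual is given by $\langle R,v\rangle=(f,v)-B(u_\CT,v)$, so that the error $e=u-u_\CT$ satisfies
\begin{equation}\label{E:err}
B(e,v)=\langle R,v\rangle\qquad\text{for all }v\in H^1_0(\Om).
\end{equation}

\subsubsection{Local indicator}
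Let $f_\CT$, $\Va_\CT$, $b_\CT$ be piecewise polynomial approximations of the data and let $\hslash_\om=\min\{\ep^{-1/2}\diam\om,\ep^{1/2}\}$. With $\mathbb J_E$ denoting the jump across an interior face $E$ of $\CT$, we set
\begin{align*}
\eloc^2&=\sum_K\hslash_K^2\norm{f_\CT+\ep\Delta u_\CT-\Va_\CT\cdot\nabla u_\CT-b_\CT u_\CT}_K^2\\
&\quad+\sum_E\ep^{-1/2}\hslash_E\norm{\mathbb J_E(\ep\Vn_E\cdot\nabla u_\CT)}_E^2,\\
\theta^2&=\sum_K\hslash_K^2\norm{f-f_\CT+(\Va_\CT-\Va)\cdot\nabla u_\CT+(b_\CT-b)u_\CT}_K^2 .
\end{align*}
For the continuous interior penalty method, $\theta^2$ also includes the term
\[
\sum_K\hslash_K^2\bigl(\norm{(\Va-\Va_\CT)\cdot\nabla u_\CT}_K+h_K\norm{\nabla\Va}_{L^\infty(K)}\norm{\nabla u_\CT}_K\bigr)^2 .
\]
These are the indicator and the data error of \cite{TV}, with the cap $\be^{-1/2}$ in the weights lowered to $\ep^{1/2}$.

\subsubsection{Decomposition near the boundary}
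We define rates, lifetimes, and wavelengths by
\[
\mu_j=4^j(\be+\ep),\qquad\tau_j=\mu_j^{-1},\qquad\ell_j=(\ep\tau_j)^{1/2},\qquad0\le j\le J,
\]
where $J\ge0$ is the first index with $\mu_J\ge\ep^{-1}$. Thus $\mu_J\le4\ep^{-1}$ and $J\le1+\log_2\ep^{-1}$. For each face $F$ we extend $s_1,\dots,s_n$ to bounded Lipschitz functions on $\rz^d$ and set
\[
\lambda_i=(s_i^2/\ep)^{1/(2i-1)},\qquad\nu_F=\max\{1,\lambda_1,\dots,\lambda_n\}\lesssim\ep^{-1}.
\]
The length $(\ep/\nu_F)^{1/2}$ is the width of the boundary layer. It is of order $\ep$ where the flow is transversal, $\ep^{2/3}$ at a simple tangency, and $\ep^{1/2}$ at a characteristic face. The layers and their weight are
\[
U_F=\{x\in\Om:\delta_F^2\nu_F\le64\ep\},\qquad\ka=\sum_F\nu_F\one_{U_F}.
\]
With the ramp $\chi(t)=\min\{1,\max\{0,t-1\}\}$ we set, in $\Om$ and for $0\le m\le J$,
\begin{gather*}
\nu_{F,m}=\max\{\nu_F,\mu_m\},\qquad q_{F,m}=\delta_F(\nu_{F,m}/\ep)^{1/2},\qquad q_m=\min_Fq_{F,m},\\
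\psi_m=\chi(q_m),\qquad\vfi_m=\psi_m-\psi_{m-1},\qquad\psi_{-1}=0 .
\end{gather*}
In $\Om$ we have $\delta\le\min_F\delta_F\le2\delta$. Hence the $\vfi_m$ vanish near $\Ga$, and we extend them by zero. The functionals $R_m\in H^{-1}(\rz^d)$ are defined by $\langle R_m,v\rangle=\langle R,\vfi_mv\rangle$.

\subsubsection{Transport indicator}
Let $\Lambda(x)=\prod_i(1-|x_i|)_+$ and let $S_j$ be the convolution with $\ell_j^{-d}\Lambda(\cdot/\ell_j)$, taken in the coordinates $\Psi(x)$. For $m<j\le J$ we set
\begin{align*}
D_{mm}&=S_m,&D_{mj}&=S_j-S_{j-1},\\
E_{mm}&=2S_m-S_m^3,&E_{mj}&=(S_j+S_{j-1})(2-S_j^2-S_{j-1}^2).
\end{align*}
The products telescope:
\begin{equation}\label{E:repro}
\sum_{j=m}^JE_{mj}D_{mj}=1-(1-S_J^2)^2 .
\end{equation}
Let $X_t$ be the flow of $\Va$. For $p=0,1$ we form the streamline integrals
\begin{equation}\label{E:w}
w^p_{mj}(x)=\int_0^{\tau_j}(1-t/\tau_j)^p\,(D_{mj}R_m)(X_{-t}x)\dx t
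\end{equation}
and set
\[
\zeta_m^2=\sum_{j=m}^J\mu_j\bigl(\norm{w^0_{mj}}^2+\norm{w^1_{mj}}^2\bigr),\qquad W_m=\sum_{j=m}^JE_{mj}w^1_{mj},
\]
with norms taken over $\rz^d$. The transport indicator is
\begin{equation}\label{E:etr}
\etr^2=\sum_{m=0}^J\bigl(\zeta_m^2+\norm{\ka^{1/2}W_m}^2\bigr).
\end{equation}
The first term measures the error while it travels. The second one measures the part of it which reaches the boundary layers.

\subsection{A Posteriori Error Estimates}
In Lemmas \ref{L:equiv} -- \ref{L:lower}, $R$ may be any element of $H^{-1}(\Om)$, and $e\in H^1_0(\Om)$ is the solution of \eqref{E:err}.

\begin{LEM}[Equivalence of error and residual]\label{L:equiv}
We have
\[
\nE e\approx\CN(R):=\inf_{w\in H^1_0(\Om)}\bigl\{\nE w+\nE{R-\cd w}_\ast\bigr\}
\]
with constants depending only on $c_b$.
\end{LEM}
\begin{proof}
Let $c=\max\{1,c_b\}$. The choice $w=e$ gives $\CN(R)\le(1+c)\nE e$. Conversely, for every $w$,
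\[
\nE{e-w}^2\le\langle R,e-w\rangle-B(w,e-w)\le\bigl(\nE{R-\cd w}_\ast+c\nE w\bigr)\nE{e-w}.\qedhere
\]
\end{proof}

To measure how fast a locally Lipschitz function $g$ varies, we use the pointwise quantity
\[
[g]=|\cd g|+\ep|\nabla g|^2 .
\]
We have $[g+g']\lesssim[g]+[g']$, and $[\gamma(g)]\lesssim[g]$ for a fixed Lipschitz function $\gamma$. If $|g|+|g'|\lesssim1$, then $[gg']\lesssim|g|[g']+|g'|[g]$. The gradient of a maximum or minimum equals, almost everywhere, that of a term attaining it.

Consider a function $\nu=\max\{\mu,\lambda_p:p\in I\}$ with a constant $\mu\ge1$ and $I\subset\{1,\dots,n\}$. Then, almost everywhere in $O_F$,
\begin{equation}\label{E:slow}
|s_{p+1}|\lesssim\ep^{1/2}\nu^{p+1/2}\ \text{ for all }p\in I\qquad\text{implies}\qquad[\log\nu]\lesssim\nu .
\end{equation}
Indeed, where $\nu=\lambda_p$ we have $|s_p|=\ep^{1/2}\nu^{p-1/2}$. Hence $|\cd\log\nu|\le2|s_{p+1}/s_p|\lesssim\nu$ and $\ep|\nabla\log\nu|^2\lesssim\ep s_p^{-2}\le1$.

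\begin{LEM}[Cut-off functions]\label{L:cutoff}
There are Lipschitz functions $0\le\tfi_m\le1$ with compact support in $\Om$ such that, with $\Om_m=\{\tfi_m\ne0\}$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\tfi_m=1$ wherever $\vfi_m\ne0$, and $\psi_J=1$ in $\{x\in\Om:\delta\ge2\ep\}$;
\item $\sum_m\one_{\Om_m}\lesssim1$, and $\mu_m+\ka\lesssim\mu_0+\ep\delta^{-2}$ in $\Om_m$;
\item $[\psi_m]+[\vfi_m]+[\tfi_m]\lesssim\mu_m+\ka\lesssim\ep^{-1}$.
\end{enumerate}
\end{LEM}
\begin{proof}
The function $\bar\chi(t)=\chi(2t)-\chi(t/4)$ equals $1$ on $[1,4]$ and vanishes outside $(\frac12,8)$. We set $\tfi_0=\chi(2q_0)$ and
\[
\tfi_m=\chi(2q_m)\max_F\bigl\{\bar\chi(q_{F,m})\,\bar\chi(\nu_{F,m}/\mu_m)\bigr\},\qquad m\ge1 .
\]

(i) If $\vfi_m(x)\ne0$, then $q_m>1$ at $x$, which settles the case $m=0$. For $m\ge1$ we also have $q_{m-1}<\min\{2,q_m\}$. Let $F$ attain the minimum in $q_{m-1}$. Then $q_{F,m-1}<q_{F,m}$, and therefore $\nu_{F,m}=\mu_m$. Moreover $1<q_{F,m}\le2q_{F,m-1}<4$. Hence $\tfi_m(x)=1$. The second claim follows from $q_J\ge\delta/\ep$.

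(ii) If $x\in\Om_m$ and $m\ge1$, then $\ell_m/6<\delta_F(x)<8\ell_m$ for some face $F$. For given $x$ and $F$ this leaves at most six values of $m$. It also gives $\mu_m\le64\ep\delta^{-2}$. Likewise $\nu_F\le64\ep\delta^{-2}$ in $U_F$.

(iii) We claim that
\begin{equation}\label{E:inU}
[\log\nu_{F,m}]\lesssim\nu_{F,m},\qquad|\cd\delta_F|\lesssim(\ep\nu_F)^{1/2}\qquad\text{a.e.\ in }U_F .
\end{equation}
Since $\delta_F\le8\ep^{1/2}$ in $U_F$, compactness gives $U_F\subset O_F$ for $\ep$ below a fixed threshold. In $U_F$ we then have $|s_i|\lesssim\ep^{1/2}\nu_F^{i-1/2}$ for $0\le i\le n+1$. For $i=0$ this follows from $|s_0|\le\delta_F$, for $1\le i\le n$ from the definition of $\nu_F$, and for $i=n+1$ from (S5). Thus \eqref{E:slow} and (S4) give \eqref{E:inU}. Above the threshold, $\nu_F$ and its gradient are bounded, and \eqref{E:inU} is obvious.

The set $\{q_{F,m}\le8\}$ lies in $U_F$. On it, \eqref{E:inU} and the identity
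\[
\nabla q_{F,m}=(\nu_{F,m}/\ep)^{1/2}\nabla\delta_F+\tfrac12q_{F,m}\nabla\log\nu_{F,m}
\]
yield $[q_{F,m}]+[\log\nu_{F,m}]\lesssim\nu_{F,m}\le\mu_m+\ka$. The face $F$ contributes to the gradients of $\psi_m$ and $\tfi_m$ only on this set. This proves (iii).
\end{proof}

The next lemma expresses that a streamline cannot stay long in the boundary layers. We call a function $g\ge0$ \emph{absorbable} if there is a Lipschitz function $\si$ on $\rz^d$ such that
\begin{equation}\label{E:abs}
|\si|\le C,\qquad g+c\,\ep|\nabla\si|^2\le\cd\si+C\mu_0\quad\text{a.e.\ in }\rz^d,
\end{equation}
with $c,C>0$ independent of $\ep$ and $\be$.

\begin{LEM}[A multiplier for the boundary layers]\label{L:mult}
The weight $\ka$ is absorbable.
\end{LEM}
\begin{proof}
By adding and scaling multipliers, we see that sums and fixed multiples of absorbable functions are absorbable. In the same way, $g$ is absorbable if \eqref{E:abs} holds with an absorbable function in place of $\mu_0$.

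Let $\gamma_A(t)=\max\{-A,\min\{t,A\}\}$. The characteristic function of a fixed bounded set is absorbable: take $\si=0$ in case (S3a), and $\si=2\gamma_A(\Psi_1)$ with large $A$ in case (S3b). This proves the lemma for $\ep$ above any fixed threshold. It remains to treat $\nu_F\one_{U_F}$ for one face and small $\ep$.

\emph{Step 1: Localization.} Fix a Lipschitz function $0\le\om\le1$ with compact support in $O_F$ which equals $1$ near $G_F\cap\Ga$, and hence on $U_F$. Let $\rho^2=\ep+s_0^2+\dots+s_n^2$ and
\[
\om_l=\om\,\chi\bigl(2\sqrt{n+2}\,|s_l|/\rho\bigr),\qquad1\le l\le n .
\]
By (S5) we have $|\cd s_l|+|\cd\rho|\lesssim\rho$ in $O_F$. Since also $\ep\le\rho^2$, we get $[\om_l]\lesssim\one_{O_F}$. On $\{\om_l\ne0\}$ we have $|s_p|\lesssim|s_l|$ for all $p\le n+1$.

At every point of $U_F$, one of the $n+2$ summands of $\rho^2$ is at least $\rho^2/(n+2)$. If it is $\ep$ or $s_0^2$, then $\rho^2\lesssim\ep$ and $\nu_F\lesssim1$. Otherwise $\om_l=1$ for some $l$. It therefore suffices to show that each $\om_l\nu_F\one_{U_F}$ is absorbable.

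Fix $l$. For $0\le i\le l$ and $A\ge1$ let
\[
\nu_i=\max\{1,\lambda_{i+1},\dots,\lambda_l\},\qquad z_i=\ep^{-1/2}\nu_i^{1/2-i}s_i,\qquad g_{i,A}=\om_l\nu_i\one_{\{|z_i|<A\}} .
\]
On $\{\om_l\ne0\}$ we have $\nu_0\le\nu_F\lesssim\nu_0$, and thus $\om_l\nu_F\one_{U_F}\lesssim g_{0,9}$. We prove by downward induction on $i$ that $g_{i,A}$ is absorbable for every fixed $A$. For $i=l$ this holds because $\nu_l=1$.

\emph{Step 2: Induction.} We have
\begin{equation}\label{E:gradz}
\nabla z_i=\ep^{-1/2}\nu_i^{1/2-i}\nabla s_i+(\tfrac12-i)\,z_i\nabla\log\nu_i .
\end{equation}
On $\{\om_l\ne0\}$, \eqref{E:slow} gives $[\log\nu_i]\lesssim\nu_i$. There we also have $|s_{i+1}|\le\ep^{1/2}\nu_i^{i+1/2}$ for $i<l$, and $|s_{l+1}|\lesssim|s_l|$. Consequently
\begin{equation}\label{E:zi}
\om_l[\gamma_A(z_i)]\le C_A\,g_{i,A},\qquad0\le i\le l .
\end{equation}
Now let $i<l$, assume the claim for $i+1$, and consider
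\[
\si=\om_l\,\gamma_A(z_i)\,\gamma_1(z_{i+1}).
\]
Note that $\nu_i=\nu_{i+1}\max\{1,|z_{i+1}|^{2/(2i+1)}\}$. Let $A'>1$ be a constant to be chosen.

Where $|z_{i+1}|\ge A'$, the factor $\gamma_1(z_{i+1})=\sgn s_{i+1}$ is locally constant and $\nu_i=\lambda_{i+1}$. If in addition $\om_l\ne0$, then $|s_{i+2}/s_{i+1}|\lesssim\nu_{i+1}$. For $i+1=l$ this is Step 1. For $i+1<l$ it follows from $|s_{i+2}|\le\ep^{1/2}\nu_{i+1}^{i+3/2}$ and $|s_{i+1}|\ge\ep^{1/2}\nu_{i+1}^{i+1/2}$. At such points with $|z_i|<A$, \eqref{E:gradz} therefore gives
\[
\sgn(s_{i+1})\,\cd z_i\ge\nu_i-CA\nu_{i+1}\ge\nu_i\bigl(1-CA\,(A')^{-2/(2i+1)}\bigr)\ge\tfrac12\nu_i,
\]
once $A'$ is large enough. Hence, on $\{|z_{i+1}|\ge A'\}$,
\[
\cd\si\ge\tfrac12g_{i,A}-C\one_{O_F},\qquad\ep|\nabla\si|^2\le C(g_{i,A}+\one_{O_F}).
\]
Where $|z_{i+1}|<A'$, we have $\nu_i\le C\nu_{i+1}$, and \eqref{E:zi} gives $g_{i,A}+[\si]\le C(g_{i+1,A'}+\one_{O_F})$. Together, the two cases show
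\[
g_{i,A}+\ep|\nabla\si|^2\le C\,\cd\si+C'(g_{i+1,A'}+\one_{O_F})\qquad\text{a.e.\ in }\rz^d .
\]
The last term is absorbable by the induction hypothesis. Hence so is $g_{i,A}$.
\end{proof}

On $H^1(\rz^d)$ we use the norms
\[
\nE v_m^2=\ep\norm{\nabla v}^2+\mu_m\norm v^2,\qquad\nE v_{m,\ka}^2=\nE v_m^2+\norm{\ka^{1/2}v}^2
\]
and denote their dual norms by $\nE\cdot_{\ast m}$ and $\nE\cdot_{\ast m,\ka}$. The change of variables $\Psi$ alters these norms, and the constants in \eqref{E:abs}, only by bounded factors. For the dual norms this uses that $\det D\Psi$ is Lipschitz and that $\mu_m\ge\ep$. In the proofs of the next two lemmas we work in the coordinates $\Psi(x)$. In both cases of (S3) we then have
\begin{equation}\label{E:lip}
\norm{\nabla\Va}_{L^\infty(\rz^d)}\lesssim\mu_0 .
\end{equation}

\begin{LEM}[Estimates in the boundary layers]\label{L:layer}
{\rm(i)} Every $z\in H^1(\rz^d)$ satisfies
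\[
\norm{\ka^{1/2}z}\lesssim\nE z_m+\nE{\cd z}_{\ast m,\ka}.
\]
{\rm(ii)} Every $r\in H^{-1}(\rz^d)$ can be written as $r=\cd z+g$ with $\nE z_m+\nE g_{\ast m}\lesssim\nE r_{\ast m,\ka}$.
\end{LEM}
\begin{proof}
(i) Let $\si$ be a multiplier for $\ka$ and $I=\int(\ka+\ep|\nabla\si|^2)z^2$. We multiply \eqref{E:abs} by $z^2$, integrate by parts, and use \eqref{E:lip}. This gives
\[
I\lesssim|(\cd z,\si z)|+\mu_0\norm z^2\lesssim\nE{\cd z}_{\ast m,\ka}\bigl(\nE z_m+I^{1/2}\bigr)+\nE z_m^2,
\]
and Young's inequality proves the claim.

(ii) By the Lax--Milgram lemma there is $z\in H^1(\rz^d)$ with $\cd z+g=r$, where $g=-\ep\Delta z+(\mu_m+\frac12\Div\Va)z$. By \eqref{E:lip} we have $\nE g_{\ast m}\lesssim\nE z_m$. Testing with $z$ and using (i), we obtain
\[
\nE z_m^2=\langle r,z\rangle\le\nE r_{\ast m,\ka}\nE z_{m,\ka}\lesssim\nE r_{\ast m,\ka}\bigl(\nE z_m+\nE r_{\ast m,\ka}\bigr).\qedhere
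\]
\end{proof}

In the whole space, the function $W_m$ almost minimizes the functional of Lemma \ref{L:equiv}.

\begin{LEM}[Bounds for the streamline integrals]\label{L:tube}
{\rm(i)} We have
\[
\nE{W_m}_m\lesssim\zeta_m,\qquad\nE{R_m-\cd W_m}_{\ast m}\lesssim\zeta_m+\nE{R_m}_{\ast J}.
\]
{\rm(ii)} If $R_m=\cd z+g$ with $z\in H^1(\rz^d)$, then $\zeta_m\lesssim\nE z_m+\nE g_{\ast m}$.
\end{LEM}
\begin{proof}
All sums run over $m\le j\le J$, and $T_j$ stands for $D_{mj}$ or $E_{mj}$. The Fourier transform of $\Lambda$ satisfies $|\widehat\Lambda(\xi)|\lesssim\min\{1,|\xi|^{-2}\}$ and $|1-\widehat\Lambda(\xi)|\lesssim|\xi|^2$. With $t_j=\ell_j|\xi|$, the symbols of the $T_j$ therefore obey
\[
|\widehat T_m|\lesssim\min\{1,t_m^{-2}\},\qquad|\widehat T_j|\lesssim\min\{t_j^2,t_j^{-2}\}\quad\text{for }j>m .
\]
Since $\mu_jt_j^2=\ep|\xi|^2$, summing geometric series gives $\sum\mu_j^{\pm1}|\widehat T_j|^2\lesssim(\mu_m+\ep|\xi|^2)^{\pm1}$. Plancherel's theorem and duality now yield
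\begin{align}
\sum\mu_j\norm{T_jv}^2&\lesssim\nE v_m^2,&\sum\tau_j\norm{T_jg}^2&\lesssim\nE g_{\ast m}^2,\label{E:ana}\\
\nE{\textstyle\sum T_jv_j}_{\ast m}^2&\lesssim\sum\tau_j\norm{v_j}^2,&\nE{\textstyle\sum T_jv_j}_m^2&\lesssim\sum\mu_j\norm{v_j}^2.\label{E:syn}
\end{align}
The symbol of $(1-S_J^2)^2$ is $O(\min\{1,t_J^4\})$, and hence
\begin{equation}\label{E:rem}
\nE{(1-S_J^2)^2g}_{\ast m}\lesssim\nE g_{\ast J}.
\end{equation}
If $k_j$ is the kernel of $T_j$, the commutator $C_jv=T_j(\cd v)-\cd T_jv$ has the kernel
\[
\nabla k_j(x-y)\cdot(\Va(y)-\Va(x))-k_j(x-y)\Div\Va(y).
\]
By scaling, $\int(|k_j|+|x||\nabla k_j|)\lesssim1$. Thus \eqref{E:lip} gives Friedrichs' estimate
\begin{equation}\label{E:comm}
\norm{C_jv}\lesssim\mu_0\norm v\qquad\text{for all }v\in L^2(\rz^d).
\end{equation}

(i) The first estimate follows from \eqref{E:syn}. Differentiating \eqref{E:w} along the flow gives $\cd w^1_{mj}=D_{mj}R_m-\mu_jw^0_{mj}$. With \eqref{E:repro} and $T_j=E_{mj}$ we obtain
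\[
R_m-\cd W_m=(1-S_J^2)^2R_m+\sum\mu_jE_{mj}w^0_{mj}+\sum C_jw^1_{mj}.
\]
The first two terms are bounded by \eqref{E:rem} and \eqref{E:syn}. By \eqref{E:comm}, the norm $\nE\cdot_{\ast m}$ of the third one is at most a multiple of $\mu_m^{-1/2}\mu_0\sum\mu_j^{-1/2}\zeta_m\lesssim\zeta_m$.

(ii) With $T_j=D_{mj}$ we have $T_jR_m=\cd T_jz+T_jg+C_jz$. We insert this into \eqref{E:w} and integrate the first term by parts in $t$. By \eqref{E:lip}, composition with $X_{-t}$ is uniformly bounded on $L^2(\rz^d)$ for $0\le t\le\tau_0$. Hence
\[
\norm{w^p_{mj}}\lesssim\norm{T_jz}+\tau_j\norm{T_jg}+\tau_j\mu_0\norm z .
\]
The claim follows from \eqref{E:ana} and $\mu_0^2\sum\tau_j\lesssim\mu_m$.
\end{proof}

Wavelengths below $\ep$ are measured by the dual norm $\nE\cdot_{\ast\sharp}$ on $H^{-1}(\Om)$ of
\[
\nE v_\sharp=\{\ep\norm{\nabla v}^2+\ep^{-1}\norm v^2\}^{1/2}.
\]
Lemma \ref{L:cutoff} gives $\nE{\sum_m\vfi_mv_m}_\sharp^2\lesssim\sum_m\nE{v_m}_J^2$ for all $v_m\in H^1(\rz^d)$. By duality,
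\begin{equation}\label{E:sumR}
\sum_{m=0}^J\nE{R_m}_{\ast J}^2\lesssim\nE R_{\ast\sharp}^2 .
\end{equation}

\begin{LEM}[Upper bound]\label{L:upper}
We have $\nE e\lesssim\etr+\nE R_{\ast\sharp}$.
\end{LEM}
\begin{proof}
We apply Lemma \ref{L:equiv} with $w=\sum_m\tfi_mW_m\in H^1_0(\Om)$. Lemmas \ref{L:cutoff} and \ref{L:tube}(i) give
\[
\nE w^2\lesssim\sum_m\nE{W_m}_{m,\ka}^2\lesssim\etr^2 .
\]
Let $v\in H^1_0(\Om)$. Since $\sum_m\vfi_m\tfi_m=\psi_J$, we have
\begin{align*}
\langle R-\cd w,v\rangle&=\langle R,(1-\psi_J)v\rangle+\sum_m\langle R_m-\cd W_m,\tfi_mv\rangle\\
&\quad-\sum_m(W_m\,\cd\tfi_m,v).
\end{align*}
Lemma \ref{L:cutoff} and Hardy's inequality \eqref{E:hardy} imply
\[
\nE{(1-\psi_J)v}_\sharp^2+\sum_m\nE{\tfi_mv}_m^2+\sum_m\int_{\Om_m}(\mu_m+\ka)v^2\lesssim\nE v^2 .
\]
The first term of the identity is thus bounded by a multiple of $\nE R_{\ast\sharp}\nE v$. By Lemma \ref{L:tube}(i) and \eqref{E:sumR}, the second one is bounded by a multiple of $(\etr+\nE R_{\ast\sharp})\nE v$. Since $|\cd\tfi_m|\lesssim(\mu_m+\ka)\one_{\Om_m}$, the third one is bounded by a multiple of $\etr\nE v$.
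\end{proof}

\begin{LEM}[Lower bound]\label{L:lower}
We have $\etr+\nE R_{\ast\sharp}\lesssim\nE e$.
\end{LEM}
\begin{proof}
Equation \eqref{E:err}, the estimate $|(\cd e,v)|\lesssim\ep^{1/2}\norm{\nabla e}\,\ep^{-1/2}\norm v$, and $\be\le\ep^{-1}$ give $\nE R_{\ast\sharp}\lesssim\nE e$. Next, let
\[
e_m^2=\int_{\Om_m}\bigl(\ep|\nabla e|^2+(\mu_m+\ka)e^2\bigr).
\]
Lemma \ref{L:cutoff} and \eqref{E:hardy} give $\sum_me_m^2\lesssim\nE e^2$ and $\nE{\vfi_me}_{m,\ka}\lesssim e_m$. By \eqref{E:err} we have $R_m=\cd(\vfi_me)+r_m$, where
\[
\langle r_m,v\rangle=\ep(\nabla e,\nabla(\vfi_mv))+(be,\vfi_mv)-(e\,\cd\vfi_m,v).
\]
Lemma \ref{L:cutoff}(iii) implies $\nE{r_m}_{\ast m,\ka}\lesssim e_m$. We decompose $r_m$ by Lemma \ref{L:layer}(ii) and apply Lemma \ref{L:tube}(ii). This yields $\zeta_m\lesssim e_m$.

For the layer term consider $z=W_m-\vfi_me$. It satisfies $\cd z=r_m-(R_m-\cd W_m)$. Lemmas \ref{L:layer}(i) and \ref{L:tube}(i) therefore give
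\[
\norm{\ka^{1/2}W_m}\le\norm{\ka^{1/2}z}+\norm{\ka^{1/2}\vfi_me}\lesssim e_m+\nE{R_m}_{\ast J}.
\]
We square, sum over $m$, and use \eqref{E:sumR}.
\end{proof}

The remaining dual norm belongs to a reaction-diffusion operator and is covered by known results.

\begin{LEM}[Bounds for the local part]\label{L:loc}
For the methods of Subsection \ref{P:discr} we have
\[
\nE R_{\ast\sharp}\lesssim\eloc+\theta,\qquad\eloc\lesssim\nE R_{\ast\sharp}+\theta .
\]
\end{LEM}
\begin{proof}
Lemmas 2.2--2.6 of \cite{TV} give these bounds for the dual of $\{\ep\norm{\nabla v}^2+\be\norm v^2\}^{1/2}$, with the weights $\min\{\ep^{-1/2}\diam\om,\be^{-1/2}\}$ and with constants independent of $\ep$ and $\be$. They rest on the $L^2$-representation of $R$, on \eqref{E:discr}, and on interpolation, inverse, and bubble function estimates. The number $\be$ enters only as the weight in the norm, and its relation to $\Va$ and $b$ is not used. We may therefore replace it by $\ep^{-1}$.
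\end{proof}

Combining Lemmas \ref{L:upper} -- \ref{L:loc}, we arrive at the main result.

\begin{THM}[Robust a posteriori error estimates in the energy norm]\label{T:main}
Assume {\rm(S1)--(S5)}. For each method of Subsection \ref{P:discr}, the error satisfies the upper bound
\[
\nE{u-u_\CT}\le c^\flat\,(\etr+\eloc+\theta)
\]
and the lower bounds
\[
\etr\le c_\flat\nE{u-u_\CT},\qquad\eloc\le c_\flat\,(\nE{u-u_\CT}+\theta).
\]
The constants $c^\flat$ and $c_\flat$ do not depend on $\ep$, $\be$, $f$, or the size of the elements. Moreover, the equivalence $\nE{u-u_\CT}\approx\etr+\nE R_{\ast\sharp}$ holds for an arbitrary function $u_\CT\in H^1_0(\Om)$.
\end{THM}

\begin{BEM}
If $\Om$ is convex and $\Va$ is a constant unit vector, then (S3b) holds with a rotation, (S4) with $G_F=H_F$, and (S5) with $n=1$ and $s_2=0$. The constants in Theorem \ref{T:main} are then also independent of the direction of $\Va$. In particular, they do not deteriorate when a face becomes almost characteristic.
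\end{BEM}

\section{Evaluation of the Estimator}\label{P:cost}
The stream tubes in \eqref{E:w} may be much thinner than the elements. We now show that, in the plane, they need not be resolved. Let $d=2$, let $N$ be the number of elements, and set
\[
L=\log\bigl(2+\ep^{-1}+\max_Kh_K^{-1}\bigr),
\]
so that $J+\log N\lesssim L$. We count operations in exact real arithmetic. The data $f$ and $b$ are assumed to be piecewise polynomials of bounded degree. For general data, passing to $f_\CT$ and $b_\CT$ in the residual changes $\CN(R)$ by at most $\nE{f-f_\CT-(b-b_\CT)u_\CT}_\ast$.

We call a signed measure on an element \emph{simple} if it is a sum of boundedly many measures, each having a polynomial density of bounded degree on a convex polygon or on a segment.

\begin{LEM}[Fast summation]\label{L:sum}
Let $\CT'$ be a translate of $\CT$, let $M_K$ and $M'_{K'}$ be simple measures on $K\in\CT$ and $K'\in\CT'$, and let $p_1,p_2\ge1$ be fixed integers. Then
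\[
\sum_{K\in\CT}\sum_{K'\in\CT'}\iint(x_1-x_1')_+^{p_1}(x_2-x_2')_+^{p_2}\dx M_K(x)\dx M'_{K'}(x')
\]
can be computed with $O(NL)$ operations.
\end{LEM}
\begin{proof}
For $i=1,2$ we order all $2N$ elements by the $i$-th coordinate of their barycenters, breaking ties arbitrarily. Let $k_i=(x_i-x_i')_+^{p_i}$. On $K\times K'$ let $\bar k_i=(x_i-x_i')^{p_i}$ if $K'$ precedes $K$ in the $i$-th order, and $\bar k_i=0$ otherwise. Then $k_i=\bar k_i$ on $K\times K'$ unless the projections of $K$ and $K'$ onto the $i$-th axis intersect. We use the identity
\[
k_1k_2=\bar k_1k_2+k_1\bar k_2-\bar k_1\bar k_2+(k_1-\bar k_1)(k_2-\bar k_2).
\]

The last term vanishes unless the axis-parallel bounding boxes of $K$ and $K'$ intersect. By shape-regularity, the box of an element $K$ meets the boxes of only $O(1)$ elements of either partition with diameter in $[2^ih_K,2^{i+1}h_K)$, for each $i\ge0$. Hence there are $O(NL)$ intersecting pairs. They can be listed with $O(NL)$ operations by a plane sweep \cite[Ch.\ 8]{PS85}. Each pair contributes boundedly many integrals of polynomials over polytopes with boundedly many faces, and costs $O(1)$ operations.

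For the term $\bar k_1k_2$ we split the elements at the median of the first order and treat pairs within each half recursively. Among the other pairs, only those with $K$ in the upper half and $K'$ in the lower half contribute. After expanding $(x_1-x_1')^{p_1}$ and integrating out $x_1$ and $x_1'$, their total is a sum of boundedly many integrals
\[
\iint(y-y')_+^{p_2}\dx M(y)\dx M'(y').
\]
Here $M$ and $M'$ consist of point masses and of polynomial densities on intervals, $O(1)$ of them per element. We evaluate such an integral in one pass through the sorted end points, updating the two densities and the moments $\int_{-\infty}^y(y')^i\dx M'(y')$, $i\le p_2$. The end points are sorted once at the start, so the recursion costs $O(N\log N)$ operations. The term $k_1\bar k_2$ is symmetric. For $\bar k_1\bar k_2$, the pass is replaced by partial sums of moments in the second order.
\end{proof}

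\begin{THM}[Almost linear complexity]\label{T:cost}
In addition to {\rm(S1)--(S5)}, let $\Va\ne0$ be constant and choose $\Psi$ in {\rm(S3b)} as a similarity. Then a number $\eta\approx\etr+\eloc$ can be computed with $O(NL^3)$ operations, on every shape-regular partition.
\end{THM}
\begin{proof}
We may assume $\Va=\Ve_1$. The local indicator costs $O(N)$ operations. The $\nu_F$ are constant, so each $\vfi_m$ is piecewise affine with boundedly many pieces. By element-wise integration by parts, $R_m$ is then a sum of simple measures, one per element.

Each $w^p_{mj}$ is the convolution of $R_m$ with a kernel $k$ which is a sum of at most two tensor products of continuous, compactly supported splines with boundedly many knots. Hence $\norm{w^p_{mj}}^2$ is the double integral of the autocorrelation of $k$ against $R_m\otimes R_m$. This autocorrelation is a combination of boundedly many translates of products $(x_1)_+^{p_1}(x_2)_+^{p_2}$ with $p_i\ge1$. By Lemma \ref{L:sum}, all $\zeta_m$ together cost $O(NL^3)$ operations.

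The set $U_F$ lies in the strip $|s_0|\le8(\ep/\nu_F)^{1/2}$. Integration along the normals to $H_F$ and Lemma \ref{L:tube}(i) give
\[
\nu_F\norm{W_m-W_m\circ\pi_F}_{U_F}^2\le64\ep\norm{\nabla W_m}^2\lesssim\zeta_m^2 .
\]
We thus obtain an equivalent indicator if we replace $\norm{\ka^{1/2}W_m}^2$ in \eqref{E:etr} by $\sum_F\nu_F\norm{W_m\circ\pi_F}_{U_F}^2$. Each summand is an integral of $W_m^2$ over the line $H_F$ with a piecewise affine weight. For each $j$ and $K$, the contribution to $W_m$ is the convolution of a simple measure with boundedly many tensor product splines. Its restriction to $H_F$ is piecewise polynomial with $O(1)$ pieces. We sort the $O(NL)$ break points and integrate in one pass. This costs $O(NL^2)$ operations for each $m$ and $F$.
\end{proof}

The same algorithm applies to solenoidal fields of lowest order Raviart--Thomas type, although these are not Lipschitz.

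\begin{COR}[Piecewise constant convection]\label{C:cost}
Let $\CT$ be a triangulation and let $\Theta=(\Theta_1,\Theta_2)$ be an orientation preserving bi-Lipschitz map of $\Om$ onto a polygon $\widehat\Om$ which is affine on each element. Suppose that $\widehat\Om$ satisfies {\rm(S4)} for the field $\Ve_1$. Let $\Va=(\partial_2\Theta_2,-\partial_1\Theta_2)$ and $0<\ep\le1$, and assume {\rm(S2)}. Then, for the Galerkin and streamline diffusion methods, a number $\eta\approx\nE{u-u_\CT}$ can be computed with $O(NL^3)$ operations. The constants depend on $\Va$ only through $\widehat\Om$ and the bi-Lipschitz constants of $\Theta$.
\end{COR}
\begin{proof}
Let $\widehat v=v\circ\Theta^{-1}$ and $\langle\widehat R,\widehat v\rangle=\langle R,v\rangle$. Since $\cd w=\det D\Theta\,(\partial_1\widehat w)\circ\Theta$, we have $\int_\Om\cd w\,v=\int_{\widehat\Om}\partial_1\widehat w\,\widehat v$. In particular, $B$ is coercive and Lemma \ref{L:equiv} remains valid. Moreover, $\CN(R)$ is equivalent to the quantity $\CN(\widehat R)$ for the problem on $\widehat\Om$ with convection $\Ve_1$ and reaction $\be$. Lemmas \ref{L:equiv}, \ref{L:upper}, and \ref{L:lower} for that problem give $\nE{u-u_\CT}\approx\widehat\eta_{\rm tr}+\nE R_{\ast\sharp}$, where $\widehat\eta_{\rm tr}$ is the transport indicator of $\widehat R$. For the two methods in question, Lemma \ref{L:loc} needs only a bounded field, and here $\theta=0$. Finally, $\widehat R$ is a sum of simple measures on the shape-regular triangulation $\Theta(\CT)$, so the proof of Theorem \ref{T:cost} applies.
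\end{proof}

An example is the flow through the unit square with $\Theta=(x_1,\Theta_2)$, where the piecewise affine stream function $\Theta_2$ equals $0$ on the bottom and $1$ on the top and satisfies $0<c\le\partial_2\Theta_2\le|\nabla\Theta_2|\le C$.

\section{Local Error Indicators}\label{P:local}
For $\be\approx1$, the indicator $\etr$ follows the streamlines over distances of order one. We finally show that this is necessary, even for constant coefficients, uniform meshes, and vanishing data errors.

Let $\Om=(0,1)^2$, $\Va=\Ve_1$, and $b=\be=1$. Let $\CT$ consist of squares of side $h$, and let $V(\CT)$ be the bilinear finite element space. We admit the streamline diffusion method with a constant parameter and every stabilization with $S_\CT(0,\cdot)=0$, provided \eqref{E:discr} is uniquely solvable.

We say that an estimator $\eta(f)=\{\sum_K\eta_K^2\}^{1/2}$ has \emph{range} $\varrho$ if each $\eta_K$ is a function of $\ep$, $\CT$, $K$, $u_\CT$, and the restriction of $f$ to the strip $|x_1-x_{K,1}|<\varrho$, where $x_K$ is the center of $K$. This function is arbitrary. Residual, hierarchical, recovery, and patch-wise equilibration estimators have range $O(h)$.

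\begin{THM}[Local indicators are not robust]\label{T:local}
Let $\varrho/h$ and $1/(8\varrho)$ be positive integers and let $\ep\le h^4$. Suppose that an estimator of range $\varrho$ satisfies
\[
c_1\eta(f)\le\nE{u-u_\CT}\le c_2\eta(f)
\]
with $c_1,c_2>0$ for all $f$ which are constant on each element. Then $c_2/c_1\ge c\,\varrho^{-1}$ with an absolute constant $c>0$.
\end{THM}
\begin{proof}
Let $g(y)=\sgn\sin(\pi y/h)$. For $i=1,\dots,4$ let $g_i(t)=\sgn\sin\bigl(\pi(t-2i\varrho)/(4\varrho)\bigr)$, and let $g_0=1$. The loads $f_i=g_i(x_1)g(x_2)$ are constant on each element. Denote the corresponding exact solutions by $u_i$.

The function $g$ is orthogonal to the hat function of every interior node of the grid $h\mathbb Z\cap[0,1]$. Hence $(f_i,v_\CT)=(f_i,\partial_1v_\CT)=0$ for all $v_\CT\in V(\CT)$, and all five discrete solutions vanish. On any interval of length $2\varrho$, one of $g_1,\dots,g_4$ equals $1$ almost everywhere. So each indicator for $f_0$ equals the corresponding indicator for one of the other loads. It follows that $\eta(f_0)^2\le\sum_{i=1}^4\eta(f_i)^2$ and
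\begin{equation}\label{E:compare}
\nE{u_0}\le2\,\frac{c_2}{c_1}\max_{1\le i\le4}\nE{u_i}.
\end{equation}

We test the equation for $u_0$ with $v=x_1(1-x_1)\sin(\pi x_2/h)$. Since $\ep\le h^2$, we obtain
\[
\frac1{3\pi}=(f_0,v)=(u_0,-\ep\Delta v-\partial_1v+v)\lesssim\norm{u_0}\le\nE{u_0}.
\]

For $i\ge1$, the primitive $G_i(t)=\int_0^tg_i$ vanishes at $0$ and $1$ and satisfies $|G_i|\le4\varrho$. Let $\widetilde g(y)=g(y)\min\{1,h^{-3}\dist(y,h\mathbb Z)\}$. On $(0,1)$ we have $\norm{g-\widetilde g}^2\le2h^2$ and $\norm{\widetilde g'}^2\le2h^{-4}$. The function $w=G_i(x_1)\widetilde g(x_2)\in H^1_0(\Om)$ therefore satisfies
\[
\nE w^2\le16\varrho^2(1+2\ep h^{-4})+\ep\lesssim\varrho^2,\qquad\nE{f_i-\partial_1w}_\ast\le\norm{g-\widetilde g}\lesssim\varrho .
\]
Lemma \ref{L:equiv} gives $\nE{u_i}\lesssim\varrho$, and \eqref{E:compare} completes the proof.
\end{proof}

In particular, for $\ep=h^4$ every estimator based on patches of a fixed number of elements loses a factor of order at least $\ep^{-1/4}$ between its upper and lower bounds. For the Galerkin and streamline diffusion methods, Theorems \ref{T:main} and \ref{T:cost} estimate the error of the same problems up to a fixed factor at almost linear cost.

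\end{document}
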